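\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\CS}{\operatorname{CS}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\TLJ}{\mathrm{TLJ}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\pt}{\mathrm{pt}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Route from Three Manifolds to Modular Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
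Following a proposal of Cho, Gang, and Kim, Cui, Qiu, and Wang built modular data out of the flat $\SL(2,\bbC)$-connections on two families of three manifolds. Seifert fibered spaces with three singular fibers give graded products of Temperley-Lieb-Jones categories, and certain SOL torus bundles give adjoint subcategories of metaplectic categories. We give a short proof of both statements. The Chern-Simons invariants are integrated directly, using one scalar $1$-form and one explicit matrix, with no relative Chern-Simons theory. The adjoint torsions are read from the exact sequence of a pair, with no explicit cell structure on the manifold. We also get a brief proof of the modularity criterion for Seifert fibered spaces, and point out an exception that occurs when two singular fibers have order two.
\end{abstract}

\tableofcontents

\section{Introduction}

A flat connection on a closed three manifold carries two classical numbers, its Chern-Simons (CS) invariant and its adjoint Reidemeister torsion. A simple object of a premodular category also carries two numbers, its twist and its quantum dimension. Cho, Gang, and Kim \cite{CGK} predicted that for suitable manifolds the first pair determines the second, and that traces of holonomies supply the $S$-matrix. Cui, Qiu, and Wang \cite{CQW} made this precise. Their main result confirms the prediction for all Seifert fibered spaces over $S^2$ with three singular fibers \cite[Theorem 3.4]{CQW} and for a family of torus bundles over the circle \cite[Theorem 4.3]{CQW}. We reprove these as Theorems \ref{thm:SFS} and \ref{thm:SOL}.

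Nearly all of the work lies in evaluating the two invariants on every non-Abelian representation, including the non-unitary and the reducible ones. In \cite{CQW} the CS invariants come from the theory of Kirk and Klassen \cite{KK93}. This involves a $\bbC^*$-bundle over the character variety of a torus, a gluing theorem, a variation formula, and two model computations, part of which must be carried over from $\SU(2)$ to $\SL(2,\bbC)$. The Seifert torsions come from \cite{Freed} for irreducible representations, and from a Mayer-Vietoris calculation with five pieces and four tori for reducible ones. The torus bundle torsions come from determinants of size up to $9\times 9$. Later papers such as \cite{CGQZ,Nosaka} quote the resulting formulas, and we know of no other complete proof of the two theorems.

Our proof rests on three observations.
\begin{enumerate}
\item The CS invariant is $-\int\eta\wedge d\eta$ for a scalar $1$-form $\eta$. A single explicit matrix both fills in a singular fiber and closes up a torus bundle, and its contribution to the integral is a $2\times2$ determinant.
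\item Relative to neighborhoods of the singular fibers, the chain complex of a Seifert fibered space is the sum of a complex and its shift, whose torsions cancel. Irreducibility plays no role.
\item The torsion of a torus bundle is a value of a zeta function that sees only composition factors. So the unipotent part of a reducible representation can be ignored.
\end{enumerate}
The formulas we obtain are those of \cite{CQW}, and the tools are classical. The contribution is the shorter derivation, and the antecedents of each step are named where it occurs. We assume no earlier computation of a CS invariant or a torsion. As in \cite{CQW}, the modular data of the target categories are taken from the literature.

Sec.~\ref{sec:program} fixes the definitions and proves the one lemma on CS invariants that we need. Sec.~\ref{sec:SFS} treats Seifert fibered spaces and Sec.~\ref{sec:SOL} treats torus bundles. Sec.~\ref{sec:beyond} comments on the scope of the method.

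\section{The construction and its two invariants}\label{sec:program}

Let $X$ be a closed connected oriented three manifold, $G=\SL(2,\bbC)$, and $\rho\colon\pi_1(X)\to G$ a representation. We call $\rho$ non-Abelian if its image is non-Abelian. We write
\[
e(t)=e^{2\pi i t},\qquad E(t)=\begin{pmatrix}e(t)&0\\0&e(-t)\end{pmatrix},\qquad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]

\subsection{Chern-Simons invariant}

A \emph{frame} for $\rho$ is a smooth section of the associated flat principal $G$-bundle. Equivalently, it is a $G$-valued function $f$ on the universal cover with $f(\gamma z)=\rho(\gamma)f(z)$. The flat connection form $\omega=f^{-1}df$ descends to $X$, and
\[
\CS(\rho)=\frac1{8\pi^2}\int_X\Tr\Bigl(d\omega\wedge\omega+\frac23\,\omega\wedge\omega\wedge\omega\Bigr)\ \in\ \bbC/\bbZ
\]
is independent of the frame \cite{ChernSimons}. We keep only the upper left entry of $\omega$, and put
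\[
\eta=\eta_f=\frac1{2\pi i}\,(f^{-1}df)_{11}.
\]

Part (a) below is the identity behind the Godbillon-Vey invariant of a transversely projective foliation; see Brooks and Goldman \cite{BG}. Part (b) is the volume form of $S^3$ in Hopf coordinates, and it takes over the role of the transition functions of the bundle in \cite{KK93}. Guadagnini, Mathieu, and Thuillier \cite{GMT} also compute CS invariants from explicit connections, using Heegaard splittings.

\begin{lemma}\label{lem:CS}
(a) For any frame, $\CS(\rho)=-\int_X\eta\wedge d\eta \bmod 1$.

(b) Let $T$ be an oriented torus. Let $u,v$ be real linear functions on its universal cover such that $u+v$ is integer valued on the lattice $\pi_1(T)$. Choose a smooth real function $\psi(t)$ on $[0,1]$ equal to $0$ near $0$ and to $\pi/2$ near $1$. Then
\[
K_{u,v}=\begin{pmatrix}e(u)\cos\psi&-e(-v)\sin\psi\\ e(v)\sin\psi&e(-u)\cos\psi\end{pmatrix}
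\]
is a frame over $[0,1]\times T$ for the representation $\gamma\mapsto E(u(\gamma))$. It equals $E(u)$ near $t=0$ and $wE(v)$ near $t=1$, and
\[
-\int_{[0,1]\times T}\eta\wedge d\eta=\int_Tdu\wedge dv.
\]
\end{lemma}

\begin{proof}
(a) Flatness means $d\omega=-\omega\wedge\omega$, and in particular $d\omega_{11}=-\omega_{12}\wedge\omega_{21}$. So the integrand in the definition is
\[
-\tfrac13\Tr(\omega\wedge\omega\wedge\omega)=-2\,\omega_{11}\wedge\omega_{12}\wedge\omega_{21}=2\,\omega_{11}\wedge d\omega_{11}=-8\pi^2\,\eta\wedge d\eta.
\]

(b) Since $e(v(\gamma))=e(-u(\gamma))$, translation by $\gamma$ multiplies the two rows of $K_{u,v}$ by $e(u(\gamma))$ and $e(-u(\gamma))$. Hence $K_{u,v}$ is a frame. It is unitary, so $\eta=\cos^2\psi\,du+\sin^2\psi\,dv$, and $-\eta\wedge d\eta=d(\sin^2\psi)\wedge du\wedge dv$. Integrate over $t$.
\end{proof}

\subsection{Adjoint Reidemeister torsion}

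Let $C_*$ be a finite complex of vector spaces over $\bbC$, with bases $c_i$ of $C_i$ and bases of $H_i$ represented by cycles $h_i$. Choose $b_i\subset C_i$ mapping bijectively to a basis of $\partial C_i$. With the convention of \cite{CQW}, the torsion is
\[
\tau(C_*)=\prod_i\bigl|\det(\partial b_{i+1},h_i,b_i\,/\,c_i)\bigr|^{(-1)^{i+1}}.
\]
Shifting all degrees by one inverts $\tau$.

Let $V=\mathfrak{sl}(2,\bbC)$, with $\pi_1(X)$ acting through $\rho$ by conjugation. Unless stated otherwise, chains and homology have coefficients in $V$, and chain groups are based by lifts of cells and a fixed basis of $V$. The resulting torsions are unchanged by subdivisions and collapses \cite{Milnor,Turaev}. If $H_*(X)=0$, then $\rho$ is \emph{adjoint acyclic}, and we set $\Tor(\rho)=\tau(X)$.

We use Milnor's multiplicativity theorem \cite[Theorem 3.2]{Milnor} in the following form. If $Y\subset X$ is a subcomplex and all connecting maps $\partial_i\colon H_{i+1}(X,Y)\to H_i(Y)$ are isomorphisms, then $H_*(X)=0$ and, for any homology bases,
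\begin{equation}\label{eq:pair}
\tau(X)=\tau(Y)\,\tau(X,Y)\prod_i|\det\partial_i|^{(-1)^{i+1}}.
\end{equation}

The matrices that commute with a given non-scalar $2\times2$ matrix commute with one another. Hence a non-Abelian subgroup $\Gamma\subset G$ fixes no nonzero vector of $V$. As $V$ is self-dual under the trace form, the coinvariants vanish too:
\begin{equation}\label{eq:vanish}
V^\Gamma=0,\qquad V_\Gamma=0.
\end{equation}

\subsection{The candidate modular data}

We recall the recipe of \cite{CGK,CQW} as it applies to our two families. The labels are the characters of non-Abelian representations. All non-Abelian representations with a given character must be adjoint acyclic and have the same torsion, and the CS invariants must differ by rational numbers. We will compute both invariants for every non-Abelian representation, so these requirements will be visible from the formulas.

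One chooses a unit label $\rho_0$ and a sign $\epsilon$. To each label $\rho_\alpha$ one attaches a finite collection of \emph{loop operators} $(g,\Sym^n)$, where $g\in\pi_1(X)$ and $\Sym^n$ is the irreducible representation of $G$ of dimension $n+1$. Put
\[
W_\beta(\alpha)=\prod\Tr_{\Sym^n}\bigl(\epsilon\,\rho_\beta(g)\bigr),
\]
the product running over the loop operators of $\rho_\alpha$. The candidate twists, squared quantum dimensions, and un-normalized $S$-matrix are
\begin{equation}\label{eq:data}
\theta_\alpha=e\bigl(\CS(\rho_0)-\CS(\rho_\alpha)\bigr),\quad
d_\alpha^2=\frac{\Tor(\rho_0)}{\Tor(\rho_\alpha)},\quad
\tilde S_{\alpha\beta}=W_\beta(\alpha)W_0(\beta).
\end{equation}
The recipe also predicts that the global dimension $D^2=\sum_\alpha d_\alpha^2$ is $2\Tor(\rho_0)$. This amounts to
\begin{equation}\label{eq:norm}
\sum_\alpha\Tor(\rho_\alpha)^{-1}=2,
\end{equation}
which is the first admissibility condition of \cite{CQW}. The second, a condition on a Gauss sum, is not among the conclusions of the two theorems, and we do not discuss it.

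\section{Premodular categories from Seifert fibered spaces}\label{sec:SFS}

Let $(p_k,q_k)$, $k=1,2,3$, be coprime pairs with $p_k\ge2$. Let $P$ be a pair of pants with oriented boundary curves $x_1,x_2,x_3$, and let $h$ be the circle factor of $P\times S^1$. The manifold $M$ is obtained by gluing a solid torus $U_k$ with meridian $x_k^{p_k}h^{q_k}$ to each boundary torus $T_k$ of $P\times S^1$. Thus
\[
\pi_1(M)=\langle x_1,x_2,x_3,h\mid h\text{ central},\ x_k^{p_k}h^{q_k}=1,\ x_1x_2x_3=1\rangle.
\]
We orient $M$ as in \cite{CQW}, so that $(h,x_k)$ is a positive basis for $T_k\subset\partial(P\times S^1)$.

Choose integers with $p_ks_k-q_kr_k=1$. The longitude $\gamma_k=x_k^{r_k}h^{s_k}$ is homotopic to the core of $U_k$, and in $\pi_1(U_k)$ we have $h=\gamma_k^{p_k}$ and $x_k=\gamma_k^{-q_k}$. Put
\[
\kappa_k=\begin{cases}1&q_k\text{ odd},\\ p_k-1&q_k\text{ even},\end{cases}
\qquad c_k=p_kq_ks_k-r_k\kappa_k^2,\qquad A_k=-e\Bigl(\frac{c_k}{4p_k}\Bigr).
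\]
These are the $c_k$ and $A_k$ of \cite{CQW}. Dropping the index, we have
\begin{equation}\label{eq:cong}
\kappa\equiv\pm1,\quad c\equiv-r\pmod p,\qquad\qquad \kappa\equiv c\equiv q\pmod 2.
\end{equation}
In particular $A_k^4$ is a primitive $p_k$-th root of unity.

\subsection{Characters of Seifert fibered spaces}

Let
\[
L=\{j=(j_1,j_2,j_3)\in\bbZ^3\mid 0\le j_k\le p_k-2,\ \ j_1\equiv j_2\equiv j_3\bmod 2\}.
\]
For $j\in L$ put $J_k=j_k+1$ and $\alpha_k=\kappa_kJ_k/(2p_k)$, and define $\lambda\in\{0,\frac12\}$ by $2\lambda\equiv J_k\bmod2$. The following is the labeling of \cite[Secs.~3.1, 3.3]{CQW}, written so that one formula covers both parities of $q_k$.

\begin{lemma}\label{lem:SFSchar}
The non-Abelian characters of $M$ are in bijection with $L$. The character labeled $j$ is that of any non-Abelian representation $\rho_j$ with $\rho_j(h)=E(\lambda)$ and $\rho_j(x_k)$ conjugate to $E(\alpha_k)$.
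\end{lemma}

\begin{proof}
Let $\rho$ be non-Abelian. Since $h$ is central, $\rho(h)$ is a scalar $E(\lambda)$ with $\lambda\in\{0,\frac12\}$. No $\rho(x_k)$ is scalar, for otherwise the other two would commute. Drop the index $k$. The relation $x^ph^q=1$ then says that $\rho(x)$ is conjugate to $E(t/2p)$, where $t\in\bbZ_{2p}$ is determined up to sign, $p\nmid t$, and $t\equiv2\lambda q\bmod2$.

Multiplication by $\kappa$ maps the elements of $\bbZ_{2p}$ of parity $2\lambda$ bijectively to those of parity $2\lambda q$. This is trivial for odd $q$. For even $q$ the number $p$ is odd, and both sets reduce bijectively to $\bbZ_p$, where $\kappa=-1$. So $t=\pm\kappa J$ for a unique $J$ of parity $2\lambda$ with $0<J<p$. Thus $\rho$ has a unique label.

Conversely, given $j\in L$, send $h$ to $E(\lambda)$ and send $x_1,x_2$ to the non-commuting matrices
\[
\begin{pmatrix}e(\alpha_1)&1\\0&e(-\alpha_1)\end{pmatrix},\qquad
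\begin{pmatrix}e(\alpha_2)&0\\z&e(-\alpha_2)\end{pmatrix}.
\]
Their product has trace $z+2\cos2\pi(\alpha_1+\alpha_2)$. Choose $z$ to make this $2\cos2\pi\alpha_3$; then all relations hold. Finally, the label determines the character, by Fricke's theorem that the trace of a word in $g_1,g_2\in G$ is a polynomial in the traces of $g_1$, $g_2$, and $g_1g_2$ (see \cite{Goldman}).
\end{proof}

\subsection{Torsion and Chern-Simons invariant of Seifert fibered spaces}

Freed \cite{Freed} found the adjoint torsion of Brieskorn spheres for $\SU(2)$. Charles and Jeffrey \cite{CJ} treated Seifert manifolds and irreducible representations into compact groups. Their argument is the closest to ours: it uses the same vanishing on the base surface and the K\"unneth formula, inside a Mayer-Vietoris sequence. Working relative to the solid tori removes the gluing tori from the calculation and makes the remaining maps diagonal.

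\begin{proposition}\label{prop:SFStor}
Every $\rho_j$ is adjoint acyclic, and
\[
\Tor(\rho_j)=\prod_{k=1}^3\frac{p_k}{|A_k^{4J_k}-1|^2}.
\]
\end{proposition}

\begin{proof}
We apply \eqref{eq:pair} to $U=U_1\cup U_2\cup U_3\subset M$.

The eigenvalues of $\gamma_k$ on $V$ are $1$ and $e(\pm2r_k\alpha_k)$. By \eqref{eq:cong} the last two are $A_k^{\pm4J_k}\neq1$. Let $v_k$ span the fixed line. The solid torus $U_k$ collapses to its core, whose complex is $\gamma_k^{-1}-1\colon V\to V$. So $H_0(U_k)$ and $H_1(U_k)$ have bases $\pt\otimes v_k$ and $\gamma_k\otimes v_k$, and in these bases $\tau(U_k)=|A_k^{4J_k}-1|^{-2}$.

The image of $\pi_1(P)$ is non-Abelian, so \eqref{eq:vanish} gives $H_0(P)=0$ and $H_2(P,\partial P)\cong H^0(P)=0$. Also $H_0(P,\partial P)=0$. Since $\chi(P,\partial P)=-1$, the space $H_1(P,\partial P)$ has dimension $3$. It maps onto $H_0(\partial P)$, because $H_0(P)=0$. The three classes $\pt\otimes v_k$ form a basis of $H_0(\partial P)$, since $x_k$ is diagonalizable on $V$ with fixed line $\bbC v_k$. Hence $H_1(P,\partial P)$ has a basis $y_1,y_2,y_3$ with $\partial y_k=\pt\otimes v_k$.

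By excision $C_*(M,U)=C_*(P\times S^1,\partial P\times S^1)$. As $h$ acts trivially on $V$, this is the direct sum of the based complex $C_*(P,\partial P)$ and its shift by one degree. Its homology therefore has the basis $y_k$, $y_k\times S^1$ $(k=1,2,3)$, in which $\tau(M,U)=1$. The connecting maps are
\[
y_k\longmapsto\pt\otimes v_k,\qquad y_k\times S^1\longmapsto h\otimes v_k=p_k\,(\gamma_k\otimes v_k).
\]
They are isomorphisms with $\det\partial_0=1$ and $\det\partial_1=p_1p_2p_3$, and \eqref{eq:pair} gives the result.
\end{proof}

For $\SU(2)$, the CS invariants of Seifert fibered spaces are due to Fintushel and Stern \cite{FS}, Kirk and Klassen \cite{KK90,KK93}, and Auckly \cite{Auckly}. The $\SL(2,\bbC)$ formula is in \cite{CQW}. We obtain it by writing down a frame.

\begin{proposition}\label{prop:SFSCS}
$\displaystyle \CS(\rho_j)=-\sum_{k=1}^3\frac{c_kJ_k^2}{4p_k}\bmod 1$.
\end{proposition}

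\begin{proof}
Let $\phi$ and $\xi$ be coordinates of period $1$ along $h$ and $x_k$, so that $\int_{T_k}d\phi\wedge d\xi=1$. Near the $k$-th boundary circle of $P$ there is a frame $C_kE(\alpha_k\xi)$, with $C_k\in G$ constant. Since $G$ is connected and simply connected, these extend to a frame $F$ over $P$. Since $\rho_j(h)=E(\lambda)$ is central, $f=F\,E(\lambda\phi)$ is a frame over $P\times S^1$. It has $\eta=\eta_F+\lambda\,d\phi$, and $\eta_F\wedge d\eta_F=0$ because $P$ is a surface. By Stokes' theorem,
\[
-\int_{P\times S^1}\eta\wedge d\eta=\int_{P\times S^1}d(\lambda\,d\phi\wedge\eta_F)=\sum_k\lambda\alpha_k.
\]

We now extend $f$ over $U_k$, dropping the index. On $T$ we have $f=CE(u)$ with $u=\alpha\xi+\lambda\phi$. The values of $u$ on the meridian and the longitude are
\[
n=p\alpha+q\lambda\in\bbZ,\qquad\beta=r\alpha+s\lambda.
\]
The function $\ell=p\phi-q\xi$ has values $0$ and $1$ on them, so it extends to the circle coordinate of the solid torus $D^2\times S^1$. Put $v=-\beta\ell$. Then $u+v$ has values $n$ and $0$, so Lemma \ref{lem:CS}(b) applies. Continue $f$ by $CK_{u,v}$ across a collar of $T$, and by $CwE(v)$ on the rest of the solid torus. On the latter part $\eta=dv$ is closed and contributes nothing. The collar contributes $\int_Tdu\wedge dv=n\beta$.

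Hence $\CS(\rho_j)$ is the sum over $k$ of
\[
\lambda\alpha+n\beta=pr\alpha^2-qs\lambda^2+2\lambda sn,
\]
where we used $ps-qr=1$. The last term is an integer, and $\lambda^2\equiv J^2/4\bmod1$. So modulo $1$ this equals $(r\kappa^2-pqs)J^2/(4p)=-cJ^2/(4p)$.
\end{proof}

\subsection{Modular data of Seifert fibered spaces}

Suppose that $A^4$ is a primitive $p$-th root of unity, $p\geq 2$, and write $[n]_A=(A^{2n}-A^{-2n})/(A^2-A^{-2})$. The Temperley-Lieb-Jones category $\TLJ(A)$ is premodular, with simple objects $0,\dots,p-2$ and
\[
\theta_j=(-A)^{j(j+2)},\quad d_j=(-1)^j[j+1]_A,\quad\tilde S_{ij}=(-1)^{i+j}[(i+1)(j+1)]_A;
\]
see \cite{Wang}. Parity of labels gives a grading $\TLJ(A)_0\oplus\TLJ(A)_1$. Therefore
\[
\mcB=\Bigl(\boxtimes_{k=1}^3\TLJ(A_k)_0\Bigr)\oplus\Bigl(\boxtimes_{k=1}^3\TLJ(A_k)_1\Bigr)
\]
is a premodular subcategory of the Deligne product. Its label set is $L$, and its twists, dimensions, and $\tilde S$-entries are the products of those of the three factors.

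\begin{theorem}[{\cite[Theorem 3.4]{CQW}}]\label{thm:SFS}
Take $\rho_0=\rho_{(0,0,0)}$ as the unit, $\epsilon=-1$, and the loop operators
\[
\rho_j\longmapsto\{(x_k^{c_k},\Sym^{j_k})\mid k=1,2,3\}.
\]
Then the modular data \eqref{eq:data} of $M$ are those of $\mcB$. Moreover, the global dimension of $\mcB$ is $2\Tor(\rho_0)$ if and only if at most one $p_k$ equals $2$.
\end{theorem}

\begin{proof}
The labels agree by Lemma \ref{lem:SFSchar}. Propositions \ref{prop:SFSCS} and \ref{prop:SFStor} give
\[
e\bigl(\CS(\rho_0)-\CS(\rho_j)\bigr)=\prod_k(-A_k)^{J_k^2-1},\qquad
\frac{\Tor(\rho_0)}{\Tor(\rho_j)}=\prod_k[J_k]_{A_k}^2,
\]
which are the twist and the squared dimension of $j$ in $\mcB$.

Let $i\in L$ and $I_k=i_k+1$. We have $\kappa_kc_k\equiv\pm c_k\bmod2p_k$, because $c_k$ is even when $q_k$ is. So $-\rho_i(x_k^{c_k})$ has eigenvalues $-A_k^{\pm2I_k}$. A matrix with eigenvalues $z^{\pm1}\neq\pm1$ has trace $(z^{n+1}-z^{-n-1})/(z-z^{-1})$ on $\Sym^n$. Hence
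\begin{equation}\label{eq:W}
W_i(j)=\prod_k(-1)^{j_k}\frac{[I_kJ_k]_{A_k}}{[I_k]_{A_k}},
\end{equation}
and $W_i(j)W_0(i)=\prod_k(-1)^{i_k+j_k}[I_kJ_k]_{A_k}$ is the $\tilde S$-entry of $\mcB$.

It remains to test \eqref{eq:norm}. The function $|A^{4J}-1|^2/p=(2-A^{4J}-A^{-4J})/p$ of $J\in\bbZ_{2p}$ is even and vanishes at $0$ and $p$. Its sum over the $J$ of one parity with $0<J<p$ is thus half its sum over all $J\in\bbZ_{2p}$ of that parity. For $p\ge3$ we have $A^8\ne1$, the geometric series vanish, and the result is $1$ for each parity. For $p=2$ it is $2$ for odd $J$ and $0$ for even $J$. So $\sum_j\Tor(\rho_j)^{-1}$ equals $2,2,4,8$ when the number of $p_k$ equal to $2$ is $0,1,2,3$.
\end{proof}

\begin{remark}
The proof in \cite{CQW} identifies the global dimension with $2\Tor(\rho_0)$ without restriction. It takes the two graded parts of $\TLJ(A)$ to have equal dimension, which fails for $p=2$. For example, if all $p_k=2$, then $\mcB$ has a single simple object while $2\Tor(\rho_0)=1/4$. In the exceptional cases $L$ is not admissible in the sense of \cite{CQW}, although all the data \eqref{eq:data} still agree with those of $\mcB$.
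\end{remark}

Formula \eqref{eq:W} also yields the modularity criterion \cite[Proposition 3.6]{CQW}, proved there by computing $S^2$ in five cases. It is not needed for the two theorems. Call a label $i$ \emph{transparent} if $\tilde S_{ij}=d_id_j$ for all $j$, that is, if $W_i=W_0$. By a theorem of Brugui\`eres \cite{Bruguieres}, a premodular category is modular exactly when the unit is its only transparent label.

\begin{proposition}
Suppose at most one $p_k$ equals $2$. Then the transparent labels of $\mcB$ are in bijection with $H^1(M;\bbZ_2)$. In particular, $\mcB$ is modular exactly when $M$ is a $\bbZ_2$-homology sphere.
\end{proposition}

\begin{proof}
Let $i$ be transparent. If $p_k\ge4$, take $j_k=2$ and the other entries of $j$ zero. This gives $A_k^{4I_k}+A_k^{-4I_k}=A_k^4+A_k^{-4}$, so $i_k\in\{0,p_k-2\}$. For $p_k\le3$ there are no other values of $i_k$. Thus we need only consider $i_k=\sigma_k(p_k-2)$ with $\sigma_k\in\{0,1\}$. For such a label, $A_k^{2p_k}=(-1)^{q_k}$ gives $W_i(j)=(-1)^{\sum q_k\sigma_kj_k}W_0(j)$. Consider the conditions
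\[
p_1\sigma_1\equiv p_2\sigma_2\equiv p_3\sigma_3,\qquad q_1\sigma_1+q_2\sigma_2+q_3\sigma_3\equiv0\pmod2.
\]
The first says that $i\in L$. If no $p_k$ is $2$, then odd labels exist, and the second says that $i$ is transparent. If, say, $p_1=2$, then all labels are even and transparency is automatic. In that case $\sigma_1$ does not affect $i$, and the second condition just fixes $\sigma_1$, since $q_1$ is odd. So transparent labels correspond bijectively to solutions $\sigma$. Since $h=\gamma_k^{p_k}$ and $x_k=\gamma_k^{-q_k}$, the solutions are exactly the homomorphisms $\pi_1(M)\to\bbZ_2$, $\gamma_k\mapsto\sigma_k$.
\end{proof}

The hypothesis cannot be dropped: when all $p_k=2$, the category $\mcB$ is modular and $H^1(M;\bbZ_2)\cong\bbZ_2^2$.

\section{Premodular categories from SOL torus bundles}\label{sec:SOL}

Let $\Phi=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(2,\bbZ)$. As in \cite{CQW}, assume that $N=a+d+2>4$ is odd and prime to $c$. Write $N=2r+1$, and fix an integer $\tilde c$ with $c\tilde c\equiv1\bmod N$. The eigenvalues $\mu^{\pm1}$ of $\Phi$ are positive and different from $1$, and
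\[
\det(1+\Phi)=(1+\mu)(1+\mu^{-1})=N.
\]
Let $\Lambda=\bbZ^2$, with standard basis $x,y$. The torus bundle $M$ is the quotient of $\bbR\times\bbR^2$ by the translations $\Lambda$ of the second factor and the map $h(t,z)=(t+1,\Phi^{-1}z)$. So $\pi_1(M)$ is generated by $\Lambda$ and $h$, with $h^{-1}gh=\Phi g$ for $g\in\Lambda$. The fiber is $T=\bbR^2/\Lambda$. We orient $M$ by $dt\wedge dz_1\wedge dz_2$, which agrees with \cite{CQW}.

\subsection{Characters of torus bundles}

For $k\in\bbZ$ define the linear function $u_k(z)=\frac{\tilde ck}{N}\bigl(cz_1-(a+1)z_2\bigr)$. Since $(a+1)(d+1)-bc=N$, it satisfies
\begin{equation}\label{eq:uk}
u_k+u_k\circ\Phi=-\tilde ck\,z_2,\qquad e(u_k(x))=e(k/N).
\end{equation}
The following list is that of \cite[Secs.~4.1, 4.3]{CQW}.

\begin{lemma}\label{lem:SOLchar}
Up to conjugation, the non-Abelian representations of $\pi_1(M)$ are as follows, where $g\in\Lambda$:
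\begin{enumerate}
\item[(i)] $\rho_k(g)=E(u_k(g))$ and $\rho_k(h)=w$, for $1\le k\le r$;
\item[(ii)] $\rho(g)=\left(\begin{smallmatrix}1&u(g)\\0&1\end{smallmatrix}\right)$ and $\rho(h)=\diag(\nu,\nu^{-1})$, where $\nu^2=\mu^{\pm1}$ and $u\colon\bbR^2\to\bbC$ is a nonzero linear function with $u\circ\Phi=\nu^{-2}u$.
\end{enumerate}
Write $\rho_+$ or $\rho_-$ for any representation of type (ii), according to the sign of $\nu$. Then $M$ has exactly $r+2$ non-Abelian characters, those of $\rho_+,\rho_-,\rho_1,\dots,\rho_r$.
\end{lemma}

\begin{proof}
The listed maps respect the relations and are non-Abelian. Let $\rho$ be any non-Abelian representation. The Abelian group $\rho(\Lambda)$ contains a non-scalar matrix and is normalized by $\rho(h)$. After conjugation it is either diagonal or, up to signs, upper unipotent.

In the diagonal case $\rho(h)$ must exchange the two eigenlines, and a diagonal conjugation makes it $w$. The relations then say that the upper left entry of $\rho|_\Lambda$ is a character of $Q=\Lambda/(1+\Phi)\Lambda$, and it is nontrivial. This group has order $N$, so by \eqref{eq:uk} its characters are the $e(u_k)$ with $k\in\bbZ_N$. Conjugation by $w$ changes the sign of $k$. This gives (i).

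In the unipotent case the signs form a $\Phi$-invariant homomorphism $\Lambda\to\{\pm1\}$. It factors through $Q$, so it is trivial because $N$ is odd. The matrix $\rho(h)$ preserves the unique eigenline of $\rho(\Lambda)$, so it is upper triangular, say with diagonal $(\nu,\nu^{-1})$. The relations say that $u\circ\Phi=\nu^{-2}u$. Hence $\nu^2=\mu^{\pm1}\ne1$, and a unipotent conjugation makes $\rho(h)$ diagonal. This gives (ii).

In type (ii), $\Tr\rho(gh^n)=\nu^n+\nu^{-n}$, so the character depends only on the sign of $\nu$. The traces of $x$ and $h$ distinguish the $r+2$ characters.
\end{proof}

\subsection{Torsion and Chern-Simons invariant of torus bundles}

It is classical that the torsion of a mapping torus is a value of a zeta function of the monodromy; see \cite{Milnor68} and \cite[Sec.~2.2]{Porti}. Passing to the diagonal of a reducible representation is also a familiar device for knot groups; see for instance \cite{Yamaguchi}. Together they replace the determinant calculations of \cite{CQW}.

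\begin{proposition}\label{prop:SOLtor}
Every non-Abelian representation of $\pi_1(M)$ is adjoint acyclic, and $\Tor(\rho_k)=N/4$, $\Tor(\rho_\pm)=N$.
\end{proposition}

\begin{proof}
For a finite dimensional $\pi_1(M)$-module $R$, let $h_i$ be the action of $h$ on $H_i(T;R)$, and put
\[
\zeta_R(t)=\frac{\det(1-th_1)}{\det(1-th_0)\det(1-th_2)}.
\]
By the long exact homology sequence, $\zeta_R$ is multiplicative in short exact sequences of modules. Let $\bbC_s$ be the line on which $\Lambda$ acts trivially and $h$ acts by $s$. From the ordinary homology of $T$,
\[
\zeta_{\bbC_s}(t)=\zeta_0(st),\qquad\text{where}\quad \zeta_0(t)=\frac{(1-\mu t)(1-\mu^{-1}t)}{(1-t)^2}.
\]

Now take $R=V$. The complex $C_*(M,T)$ is the shift of $C_*(T)$, and the connecting maps of the pair are $\pm(1-h_i)$. By \eqref{eq:vanish}, $H_0(M)=0$ and $H_3(M)\cong H^0(M)=0$, so $1-h_0$ and $1-h_2$ are invertible. Thus $\zeta_V$ is regular at $1$. If $\zeta_V(1)\ne0$, then $1-h_1$ is invertible too, and \eqref{eq:pair} shows that $\rho$ is adjoint acyclic with $\Tor(\rho)=|\zeta_V(1)|$.

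For $\rho_k$, the module $V$ is the sum of the diagonal line $\bbC_{-1}$ and the off-diagonal plane. On that plane $x$ has eigenvalues $e(\pm2k/N)\ne1$. So $x-1$ acts invertibly on the homology of $T$ with coefficients in the plane. It also acts as zero, since $x\in\pi_1(T)$, so this homology vanishes. Hence $\zeta_V(1)=\zeta_0(-1)=N/4$.

For $\rho_\pm$, the composition factors of $V$ are $\bbC_\mu,\bbC_1,\bbC_{\mu^{-1}}$. Hence
\[
\zeta_V(t)=\zeta_0(\mu t)\,\zeta_0(t)\,\zeta_0(\mu^{-1}t)=\frac{(1-\mu^2t)(1-\mu^{-2}t)}{(1-\mu t)(1-\mu^{-1}t)},
\]
and $\zeta_V(1)=(1+\mu)(1+\mu^{-1})=N$.
\end{proof}

The CS invariants of the unitary representations $\rho_k$ go back to Kirk and Klassen \cite{KK90} and Jeffrey \cite{Jeffrey}, and those of $\rho_\pm$ to \cite{CQW}. Here a frame on all of $M$ is given by a single formula.

\begin{proposition}\label{prop:SOLCS}
Modulo $1$, $\CS(\rho_k)=-\tilde ck^2/N$ and $\CS(\rho_\pm)=0$.
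\end{proposition}

\begin{proof}
For $\rho_k$, take $f=K_{u,v}$ on $[0,1]\times T$ with $u=u_k$ and $v=u_k\circ\Phi$, as \eqref{eq:uk} permits. It is independent of $t$ near both ends, and $f(1,\Phi^{-1}z)=wf(0,z)$. So it defines a frame on $M$. By Lemma \ref{lem:CS} and \eqref{eq:uk},
\[
\CS(\rho_k)=\int_Tdu\wedge d(u+v)=-\frac{c\,\tilde c^{\,2}k^2}{N}\equiv-\frac{\tilde ck^2}{N}.
\]
For $\rho_\pm$, write $\nu=e(\delta)$ with $\delta\in\bbC$. Then $f(t,z)=\left(\begin{smallmatrix}1&u(z)\\0&1\end{smallmatrix}\right)E(\delta t)$ is a frame, and $\eta=\delta\,dt$ is closed.
\end{proof}

\subsection{Modular data of torus bundles}

Put $m=-2\tilde c-N$ and $q=e(m/4N)$. As $m$ is prime to $2N$, the number $q^2$ is a primitive $2N$-th root of unity. The adjoint subcategory $\mathcal C(\so_N,q,2N)_{ad}$ of the type $B$ quantum group category has simple objects $\mathbf 1,Z,Y_1,\dots,Y_r$. Its data are as follows \cite{NR}, in the conventions of \cite[Sec.~4.3]{CQW}. For $\alpha,\beta\in\{\mathbf 1,Z\}$,
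\begin{gather*}
\theta_\alpha=1,\qquad d_\alpha=1,\qquad\theta_{Y_k}=q^{2k(N-k)},\qquad d_{Y_k}=2,\\
\tilde S_{\alpha\beta}=1,\qquad\tilde S_{\alpha Y_k}=\tilde S_{Y_k\alpha}=2,\qquad\tilde S_{Y_kY_j}=4\cos\frac{2\pi mkj}{N}.
\end{gather*}

\begin{theorem}[{\cite[Theorem 4.3]{CQW}}]\label{thm:SOL}
Take $\rho_+$ as the unit, $\epsilon=1$, and the loop operators
\[
\rho_\pm\longmapsto(x,\Sym^0),\qquad\rho_k\longmapsto(x^{mk},\Sym^1).
\]
Then the modular data \eqref{eq:data} of $M$ are those of $\mathcal C(\so_N,q,2N)_{ad}$, and the global dimension of this category is $2\Tor(\rho_+)$.
\end{theorem}

\begin{proof}
Using Lemma \ref{lem:SOLchar}, match $\rho_+,\rho_-,\rho_k$ with $\mathbf 1,Z,Y_k$. Proposition \ref{prop:SOLtor} gives the squared dimensions $1,1,4$, whose total is $2+4r=2N=2\Tor(\rho_+)$. Since $k(N-k)/2$ is an integer and $m\equiv-2\tilde c\bmod N$,
\[
\theta_{Y_k}=e\Bigl(\frac mN\cdot\frac{k(N-k)}2\Bigr)=e\Bigl(\frac{\tilde ck^2}N\Bigr).
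\]
So the twists agree by Proposition \ref{prop:SOLCS}. Finally, $W_\beta(\pm)=1$ for every label $\beta$, while $W_\pm(k)=2$ and $W_j(k)=2\cos(2\pi mkj/N)$. The products $W_\beta(\alpha)W_+(\beta)$ are the entries of $\tilde S$ listed above.
\end{proof}

\section{Beyond the two families}\label{sec:beyond}

The frame in Proposition \ref{prop:SFSCS} uses nothing about $P$ except that it is a compact oriented surface with boundary. The same calculation therefore applies to any orientable base and any number of singular fibers. In Proposition \ref{prop:SFStor}, the pair of pants enters only through the count $\dim H_1(P,\partial P)=\dim H_0(\partial P)$. With more boundary circles or positive genus the first space is larger, and adjoint acyclicity fails.

Our argument takes the loop operators from \cite{CQW} and verifies them. It does not explain how to find them from the topology of $M$, nor how to recover the category beyond its modular data. Both questions are raised in \cite{CQW}, and we have nothing to add to them here.

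\begin{thebibliography}{99}

\bibitem{Auckly}
D.~R. Auckly. Topological methods to compute Chern-Simons invariants. \emph{Math. Proc. Cambridge Philos. Soc.}, 115:229--251, 1994.

\bibitem{BG}
R.~Brooks and W.~Goldman. The Godbillon-Vey invariant of a transversely homogeneous foliation. \emph{Trans. Amer. Math. Soc.}, 286:651--664, 1984.

\bibitem{Bruguieres}
A.~Brugui\`eres. Cat\'egories pr\'emodulaires, modularisations et invariants des vari\'et\'es de dimension 3. \emph{Math. Ann.}, 316:215--236, 2000.

\bibitem{CJ}
L.~Charles and L.~Jeffrey. Torsion and symplectic volume in Seifert manifolds. arXiv:1511.00114.

\bibitem{ChernSimons}
S.-S. Chern and J.~Simons. Characteristic forms and geometric invariants. \emph{Ann. of Math.}, 99:48--69, 1974.

\bibitem{CGK}
G.~Y. Cho, D.~Gang, and H.-C. Kim. M-theoretic genesis of topological phases. \emph{J. High Energy Phys.}, 2020(11):115, 2020.

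\bibitem{CGQZ}
S.~X. Cui, P.~Gustafson, Y.~Qiu, and Q.~Zhang. From torus bundles to particle-hole equivariantization. arXiv:2106.01959.

\bibitem{CQW}
S.~X. Cui, Y.~Qiu, and Z.~Wang. From three dimensional manifolds to modular tensor categories. arXiv:2101.01674.

\bibitem{FS}
R.~Fintushel and R.~J. Stern. Instanton homology of Seifert fibred homology three spheres. \emph{Proc. London Math. Soc.}, 61:109--137, 1990.

\bibitem{Freed}
D.~S. Freed. Reidemeister torsion, spectral sequences, and Brieskorn spheres. \emph{J. Reine Angew. Math.}, 429:75--89, 1992.

\bibitem{Goldman}
W.~M. Goldman. Trace coordinates on Fricke spaces of some simple hyperbolic surfaces. In \emph{Handbook of Teichm\"uller Theory, Vol.~II}. European Math. Soc., 2009.

\bibitem{GMT}
E.~Guadagnini, P.~Mathieu, and F.~Thuillier. Flat connections in three-manifolds and classical Chern-Simons invariant. arXiv:1710.09629.

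\bibitem{Jeffrey}
L.~C. Jeffrey. Chern-Simons-Witten invariants of lens spaces and torus bundles, and the semiclassical approximation. \emph{Comm. Math. Phys.}, 147:563--604, 1992.

\bibitem{KK90}
P.~Kirk and E.~Klassen. Chern-Simons invariants of 3-manifolds and representation spaces of knot groups. \emph{Math. Ann.}, 287:343--367, 1990.

\bibitem{KK93}
P.~Kirk and E.~Klassen. Chern-Simons invariants of 3-manifolds decomposed along tori and the circle bundle over the representation space of $T^2$. \emph{Comm. Math. Phys.}, 153:521--557, 1993.

\bibitem{Milnor}
J.~Milnor. Whitehead torsion. \emph{Bull. Amer. Math. Soc.}, 72:358--426, 1966.

\bibitem{Milnor68}
J.~Milnor. Infinite cyclic coverings. In \emph{Conference on the Topology of Manifolds}, pages 115--133. Prindle, Weber \& Schmidt, 1968.

\bibitem{NR}
D.~Naidu and E.~C. Rowell. A finiteness property for braided fusion categories. \emph{Algebr. Represent. Theory}, 14:837--855, 2011.

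\bibitem{Nosaka}
T.~Nosaka. Reciprocity of the Chern-Simons invariants of 3-manifolds. arXiv:2212.07569.

\bibitem{Porti}
J.~Porti. Reidemeister torsion, hyperbolic three-manifolds, and character varieties. arXiv:1511.00400.

\bibitem{Turaev}
V.~Turaev. \emph{Introduction to Combinatorial Torsions}. Birkh\"auser, 2001.

\bibitem{Wang}
Z.~Wang. \emph{Topological Quantum Computation}. CBMS Regional Conference Series in Mathematics 112. Amer. Math. Soc., 2010.

\bibitem{Yamaguchi}
Y.~Yamaguchi. Limit values of the non-acyclic Reidemeister torsion for knots. arXiv:math/0512277.

\end{thebibliography}

\end{document}
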